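\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Optimal source amplitudes for active exterior cloaking\\ with any number of sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An active exterior cloak uses multipole sources to cancel a time harmonic wave in one region of the plane while leaving it unchanged outside a larger one. The known closed-form amplitudes require three or more sources surrounding the cloaked region. We give closed-form amplitudes for any number of sources, including one, in arbitrary positions and for a cloaked region of arbitrary shape. With multipoles of order at most $N$ the error is $e^{-\gamma N+o(N)}$, where $\gamma$ is a saddle value of a Green's function and is independent of frequency. No other amplitudes give a better exponent, for any nonzero incident wave. For plane waves and simple saddles the least error has exact order $N^{-1/2}e^{-\gamma N}$. The best source positions are also determined.
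\end{abstract}

\section{Introduction}

An object can be hidden either by a passive material that guides waves past it, or by active sources that cancel the waves before they reach it. Miller \cite{Miller} used sources spread over a closed surface. Guevara Vasquez, Milton and Onofrei \cite{GMO09} replaced the surface by a few multipoles, which leave the cloaked region open to the exterior. This is \emph{active exterior cloaking}, considered here for the Helmholtz equation in two dimensions.

The amplitudes in \cite{GMO09} were computed by least squares. They were expressed as line integrals in \cite{GMO11}, and Norris, Amirkulova and Parnell \cite[Theorem 2]{NAP} reduced these integrals to sums of Bessel functions. Cassier et al.\ \cite{CDGG} extended the integral formula to complex wavenumbers and bounded its truncation error by a geometric series. In all these formulas each multipole series converges outside a disc, and the cloaked region is the gap enclosed by the discs. At least three sources are therefore needed, and they must surround the object.

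Approximate cancellation by a single device is known to be possible. Onofrei \cite{Onofrei} proved this for an antenna of finite size, by a density argument that does not give the amplitudes in closed form. Related approximation results for cylindrical waves appear in \cite{Chardon,CCL}. For Laplace's equation an explicit one-source cloak was obtained from Hermite interpolation in \cite{GMO12}, under restrictions on the geometry.

In this paper we remove the restrictions on the number of sources, their positions and the cloaked region from the main theorem of \cite{NAP}, while keeping amplitudes in closed form. We show that the new amplitudes converge at the best possible exponential rate. We then find the order of the least error and the source positions that maximize the rate.

Several classical ideas are used. The interpolation argument is Walsh's \cite{Walsh}, and the passage from holomorphic functions to waves is a truncated form of Vekua's operator \cite{Vekua}. The error law is a Helmholtz counterpart of Fuchs's theorem on polynomial approximation of piecewise analytic functions \cite{Fuchs}. Its proof uses Cauchy transforms with holomorphic weights, as in Bukhgeim \cite{Bukhgeim}. The result on positions rests on a theorem of Hardin, Kendall and Saff \cite{HKS}.

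The problem and the results are stated in \S\ref{s2} and the proofs are given in \S\ref{s3}. An example is compared with the earlier formula in \S\ref{s4}. Limitations are discussed in \S\ref{s5}, and \S\ref{s6} concludes.

\section{The problem and its solution}\label{s2}

\subsection{Problem overview}

Let $C$, the region to be cloaked, be the closed interior of an analytic Jordan curve. Let $R\supset C$ be the open interior of a second analytic Jordan curve. The active field should vanish in the exterior $X=\mathbb R^2\setminus R$. The sources are at distinct points $z_1,\dots,z_M$ of $\Omega=R\setminus C$, with $M\ge1$ and no further condition. Any compact set whose complement is connected and contains the sources can be enclosed in such a region $C$.

\subsection{Basic equations}

Fix the wavenumber $k>0$ and use the complex coordinate $z=\frac k2(x_1+ix_2)$. With $\pa=\pa/\pa z$ and $\pb=\pa/\pa\bar z$, the Helmholtz equation is
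\[
\cL u:=\pa\pb u+u=0 .
\]
The regular and outgoing cylindrical waves are
\[
U_n(z)=J_n(2|z|)e^{in\arg z},\qquad V_n(z)=H^{(1)}_n(2|z|)e^{in\arg z}.
\]
The incident field is any solution in the whole plane, and the active field consists of multipoles of order at most $N$:
\begin{equation}\label{fields}
u_i=\sum_{n=-\infty}^\infty A_nU_n(z),\qquad
u_d=\sum_{m=1}^M\sum_{l=-N}^{N}b_{m,l}V_l(z-z_m).
\end{equation}
The cloaking error and its least possible value are
\[
\cE(u_d)=\sup_C|u_i+u_d|+\sup_X|u_d|,\qquad E_N=\inf_{\{b_{m,l}\}}\cE(u_d).
\]

Let $G(z,z_m)\sim-\log|z-z_m|$ be the Dirichlet Green's function of the \emph{Laplacian} in $\Omega$, extended by zero outside $\Omega$. Define
\begin{equation}\label{gamma}
g(z)=\sum_{m=1}^MG(z,z_m),\qquad
\gamma=\inf_{\text{paths from $C$ to $X$}}\ \max_{\text{path}}\ g .
\end{equation}
Thus $\gamma$ is the height one must climb on the graph of $g$ to leave the cloak, and $0<\gamma<\infty$. Scaling the plane does not change $\gamma$, so it is independent of $k$.

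As verified in \S\ref{s31}, the set $\{g<\gamma\}$ has two components, $W_C\supset C$ and $W_X\supset X$. Their closures meet in a finite nonempty set $S$, whose points we call \emph{passes}. Near a pass $s$ there is a conformal coordinate $\zeta$, vanishing at $s$, in which
\begin{equation}\label{normal}
g=\gamma-\operatorname{Re}\zeta^{d_s},\qquad d_s\ge2 .
\end{equation}
The pass is \emph{simple} if $d_s=2$. We put $d=\max_{s\in S}d_s$, and write $\chi$ for the indicator function of $W_C$.

For large $N$ set
\[
L=\lceil N/\sqrt{\log N}\,\rceil,\qquad K=N-L .
\]
Let $\mu$ be the sum of the harmonic measures of $\Omega$ at $z_1,\dots,z_M$; it has mass $M$. Choose distinct nodes $t_1,\dots,t_{MK}\in\pa\Omega$ such that $K^{-1}\sum_j\delta_{t_j}\to\mu$ weakly. For example, mark off arcs of measure $1/K$ along the two boundary curves in turn. Define the rational function
\[
\omega(z)=\prod_{j=1}^{MK}(z-t_j)\Big/\prod_{m=1}^M(z-z_m)^K .
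\]

Throughout, $c$ denotes positive constants, and $\lesssim$, $\asymp$ denote bounds up to such constants. They may depend on the geometry, $k$ and $u_i$, but not on $N$, which is taken large.

\subsection{Summary of main results}

There are three results. The first gives the amplitudes, the second shows that their rate of convergence is optimal, and the third locates the best sources.

\begin{thm}\label{t1}
Let $b_{m,0}=0$ and, for $1\le l\le N$,
\begin{equation}\label{amp}
b_{m,-l}=\sum_{n\ge0}\beta_{m,ln}A_n,\qquad
b_{m,l}=-\sum_{n\ge1}(-1)^{l+n}\,\overline{\beta_{m,ln}}\,A_{-n},
\end{equation}
where
\begin{equation}\label{beta}
\beta_{m,ln}=\frac{i\pi}{(n+L)!}\sum_{t_j\in\pa C}\frac{t_j^{\,n+L}}{\omega'(t_j)}
\sum_{p=\max(1,l-L)}^{\min(l,K)}\frac{(-\bar z_m)^{L+p-l}}{(L+p-l)!\,(p-1)!}
\Res_{z=z_m}\frac{(z_m-z)^{p-1}\omega(z)}{z-t_j}.
\end{equation}
Then, for each $0\le\tau<\gamma$,
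\begin{equation}\label{conv}
\sup_{\{g\le\tau\}}|u_d+\chi u_i|\le e^{-(\gamma-\tau)N+o(N)} .
\end{equation}
In particular $\cE(u_d)\le e^{-\gamma N+o(N)}$. As $N\to\infty$, the total field tends to zero throughout $W_C$ and the active field tends to zero throughout $W_X$.
\end{thm}

The sums in \eqref{beta} are finite, and each residue is a Taylor coefficient of a known rational function. Once the nodes are chosen, no linear system is solved and no integral is evaluated.

\begin{thm}\label{t2}
Let $u_i\not\equiv0$, let $s$ be any pass, and let $\nu\ge0$ be the order of vanishing of $u_i$ at $s$. Then
\begin{equation}\label{two}
N^{-\nu-1+1/d_s}\,e^{-\gamma N}\lesssim E_N\lesssim N^{-1/d}\,e^{-\gamma N}.
\end{equation}
Hence $\lim E_N^{1/N}=e^{-\gamma}$ in every configuration. If all passes are simple and $u_i$ is nonzero at one of them, then
\begin{equation}\label{exact}
E_N\asymp N^{-1/2}e^{-\gamma N}.
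\end{equation}
\end{thm}

A plane wave vanishes nowhere. Also, by the argument principle $g$ has exactly $M$ critical points in $\Omega$, counted with multiplicity. So \eqref{exact} always holds for one source and a plane wave.

Let $\Phi$ map $\Omega$ conformally onto the annulus $\lambda^{1/2}<|\Phi|<\lambda^{-1/2}$, where $0<\lambda<1$ is determined by $\Omega$.

\begin{thm}\label{t3}
For every placement of $M$ sources in $\Omega$,
\begin{equation}\label{theta}
e^{-\gamma}\ \ge\ \frac{\vartheta_2(q)}{\vartheta_3(q)}
=\frac{\sum_{j\in\mathbb Z}q^{(j+1/2)^2}}{\sum_{j\in\mathbb Z}q^{j^2}},\qquad q=\lambda^M .
\end{equation}
Equality holds if and only if the points $\Phi(z_m)$ are equally spaced on the unit circle. In that case all passes are simple.
\end{thm}

\section{Proofs of Theorems 1, 2 and 3}\label{s3}

\subsection{Preliminaries: the passes}\label{s31}

The function $g$ is continuous with values in $[0,\infty]$ and has no local minimum in $\Omega$. Hence every component of $\{g<\gamma\}$ meets $C$ or $X$, and by \eqref{gamma} none meets both. This gives the two components $W_C$ and $W_X$. For the same reason $\{g\le\gamma\}=\overline{W_C}\cup\overline{W_X}$.

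If these closures were disjoint, then by compactness $C$ and $X$ would lie in different components of $\{g<\gamma+\delta\}$ for small $\delta>0$, contradicting \eqref{gamma}. So $S\ne\emptyset$. Near a regular point of $g$ at level $\gamma$ the set $\{g<\gamma\}$ is connected, so every pass is a critical point. Thus $S$ is finite, and \eqref{normal} is the usual normal form of a harmonic function.

We call the $d_s$ sectors $\operatorname{Re}\zeta^{d_s}>0$ the \emph{valleys} at $s$. Each lies in $W_C$ or in $W_X$, and both kinds occur.

\subsection{Theorem 1: Explicit source amplitudes}

We interpolate a holomorphic function by a rational one, apply a differential operator, and recognize the result as a sum of multipoles. The choice of $L$ ensures that
\begin{equation}\label{L}
c^L=e^{o(N)},\qquad c^N/L!=o(e^{-\gamma N})\quad\text{for every fixed }c .
\end{equation}
Consider first $u^+=\sum_{n\ge0}A_nU_n$, and let $u_d^+$ be the part of $u_d$ containing the amplitudes $b_{m,-l}$, $l\ge1$. Put
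\[
F(z)=\sum_{n\ge0}\frac{A_nz^{n+L}}{(n+L)!},\qquad
Tf=\sum_{j=0}^L\frac{(-\bar z)^j}{j!}\,\pa^{L-j}f .
\]
Since $u_i$ is entire and $J_n(2r)\sim r^n/n!$, the sum $\sum_{n\ge0}|A_n|r^n/n!$ is finite for every $r$. The power series $U_n=\sum_{j\ge0}(-\bar z)^jz^{n+j}/(j!\,(n+j)!)$ then gives, on bounded sets,
\begin{equation}\label{F}
|F|\le c^L/L!,\qquad |TF-u^+|\le c^L/L! .
\end{equation}

\emph{Interpolation.} Define
\[
P(z)=\sum_{t_j\in\pa C}\frac{F(t_j)\,\omega(z)}{\omega'(t_j)(z-t_j)} .
\]
Choose $\tau<\tau_1<\tau_2<\gamma$ with $\tau_2$ a regular value of $g$, and let $\Gamma$ be the oriented boundary of $W_C\cap\{g<\tau_2\}$. It encloses the nodes on $\pa C$, but no other node and no source. For $z$ in $\{g\le\tau_1\}$, or near a source, the residue theorem gives
\begin{equation}\label{hermite}
\chi(z)F(z)-P(z)=\frac1{2\pi i}\int_\Gamma\frac{\omega(z)}{\omega(t)}\,\frac{F(t)}{t-z}\,dt .
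\end{equation}
In $\Omega$ we have $g(z)=\int\log|z-t|\,d\mu(t)-\sum_m\log|z-z_m|$. Hence $K^{-1}\log|\omega|\to g$ locally uniformly in $\Omega$ away from the sources. Thus $|\omega|\ge e^{\tau_2N-o(N)}$ on $\Gamma$. Since $\omega(\infty)=1$, the maximum principle also gives $|\omega|\le e^{\tau_1N+o(N)}$ on $\{g\le\tau_1\}$. By \eqref{F} and \eqref{hermite},
\[
|P-\chi F|\le e^{-(\tau_2-\tau_1)N+o(N)}/L!\quad\text{on }\{g\le\tau_1\}.
\]
Cauchy's estimates for derivatives of order at most $L$ cost a factor $c^LL!$ on $\{g\le\tau\}$. Using \eqref{L} and \eqref{F}, we obtain on bounded subsets of $\{g\le\tau\}$
\begin{equation}\label{TP}
|TP-\chi u^+|\le e^{-(\tau_2-\tau_1)N+o(N)} .
\end{equation}

\emph{Conversion to multipoles.} The function $P$ vanishes at infinity and has poles only at the sources, so
\[
P=\sum_{m=1}^M\sum_{p=1}^Kr_{m,p}\,\pa^{p-1}\frac1{z-z_m},\qquad
r_{m,p}=\Res_{z=z_m}\frac{(z_m-z)^{p-1}}{(p-1)!}P(z).
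\]
Applying \eqref{hermite} on a fixed small circle about $z_m$ gives $(p-1)!\,|r_{m,p}|\le c^N$. Expand the powers of $\bar z=\bar z_m+(\bar z-\bar z_m)$ in $T$. With $l=L+p-a$, this yields
\begin{equation}\label{expand}
TP=\sum_{m,p}\sum_{a=0}^Lr_{m,p}\frac{(-\bar z_m)^a}{a!}
\sum_{j=0}^{L-a}\frac{(\bar z_m-\bar z)^j}{j!}\,\pa^{l-1-j}\frac1{z-z_m}.
\end{equation}
On the other hand, the series for the Bessel function $Y_l$ \cite[eq.\ (9.1.11)]{AS} shows that, for $l\ge1$ and on compact sets not containing $0$,
\begin{equation}\label{hankel}
\sum_{j=0}^{l-1}\frac{(-\bar z)^j}{j!}\,\pa^{l-1-j}\frac1z
=(-1)^{l-1}\sum_{j=0}^{l-1}\frac{(l-1-j)!}{j!}\,\bar z^jz^{j-l}
=-i\pi V_{-l}(z)+O(c^l/l!).
\end{equation}
Replace the inner sum in \eqref{expand} by $-i\pi V_{-l}(z-z_m)$. This makes two errors.

First, the terms with $L-a<j\le l-1$ are added. They have $l-1-j<p-1$, so each contributes at most $c^N/(a!\,j!)$, where $L<a+j\le N$. Second, the remainder in \eqref{hankel} contributes at most $c^N/(a!\,l!)$, where $L<a+l\le N$. Since $1/(a!\,j!)\le2^{a+j}/(a+j)!$ and there are $O(N^3)$ terms, the total error is at most $c^N/L!$.

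After the replacement, the coefficient of $V_{-l}(z-z_m)$ is
\[
-i\pi\sum_pr_{m,p}\frac{(-\bar z_m)^{L+p-l}}{(L+p-l)!}=-b_{m,-l},
\]
with $p$ ranging as in \eqref{beta}. Therefore $|u_d^++TP|\le c^N/L!$, and \eqref{TP} bounds $u_d^++\chi u^+$.

\emph{The remaining terms.} The conjugate of $u_i-u^+$ is $\sum_{n\ge1}(-1)^n\overline{A_{-n}}\,U_n$, to which the same argument applies. Equation \eqref{hankel} remains true with $V_{-l}$ replaced by
\[
V_{-l}-2U_{-l}=-(-1)^l\,\overline{V_l}.
\]
Making this replacement and conjugating gives the second formula in \eqref{amp}.

Letting $\tau_1\downarrow\tau$ and $\tau_2\uparrow\gamma$ proves \eqref{conv} on bounded sets. Finally, $u_d$ is outgoing. Green's representation on a large circle, with interior gradient estimates, bounds it near infinity by a constant times its supremum on a fixed annulus in $X$. This proves Theorem \ref{t1}.\qed

\subsection{Theorem 2: The least cloaking error}

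We need a cut-off function adapted to the passes, and a weighted inverse of $\cL$. Fix a smooth function $\kappa$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$.

\begin{lem}\label{l1}
There are smooth real functions $\theta=\theta_N$, equal to $1$ on a fixed neighbourhood of $C$ and to $0$ on fixed neighbourhoods of $X$ and of the sources, such that
\begin{equation}\label{cut}
\int|\nabla\theta|\,e^{-N(g-\gamma)}dA\lesssim N^{-1/d},\qquad
\int|\nabla^2\theta|\,e^{-N(g-\gamma)}dA\lesssim1 .
\end{equation}
In a fixed disc about each pass $s$ we have $\theta=\theta_s(\arg\zeta)\,\kappa(N^{1/d_s}|\zeta|)$, where $\theta_s$ equals $1$ on the valleys in $W_C$ and $0$ on those in $W_X$.
\end{lem}

\begin{proof}
Choose smooth functions $\theta_s$ taking the stated values on neighbourhoods of the closed angular intervals of the valleys. Away from $S$ the sets $\overline{W_C}$ and $\overline{W_X}$ are disjoint. A partition of unity therefore gives a smooth function on $\mathbb C\setminus S$ that equals $1$ near $\overline{W_C}\setminus S$, equals $0$ near $\overline{W_X}\setminus S$ and near the sources, and equals $\theta_s(\arg\zeta)$ near each $s$. Multiply it by $\kappa(|\zeta|/\varepsilon)$ near $s$, where $\varepsilon=N^{-1/d_s}$.

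Outside fixed discs about the passes, $\nabla\theta$ is supported in $\{g\ge\gamma+c\}$, and this part of \eqref{cut} is exponentially small. Near $s$ it is supported where $|\zeta|\le2\varepsilon$ or $g-\gamma\ge c|\zeta|^{d_s}$. Hence
\[
|\nabla^j\theta|\,e^{-N(g-\gamma)}\lesssim\varepsilon^{-j}e^{-cN|\zeta|^{d_s}},\qquad j=1,2,
\]
and the integral of the right side is $O(\varepsilon^{2-j})$.
\end{proof}

Since $\pa\Omega$ is analytic, $g|_\Omega$ continues harmonically across it to a function $h$, and $\nabla h\ne0$ on $\pa\Omega$ by Hopf's lemma. Let $D$ be the union of $\Omega$ and a thin collar $\{-2\sigma<h\le0\}$, and let $D'$ be $D$ with the sources removed. Fix $z_0\in C\setminus\overline D$, let $h^*$ be a harmonic conjugate of $h$, and put
\[
w_N=(z-z_0)^{\alpha_N}e^{N(h+ih^*)},
\]
where $\alpha_N\in[0,1)$ makes this function single valued. It has a pole of order $N$ at each source and no other poles or zeros, and $|w_N|\asymp e^{Nh}$.

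Below, $w$ is a positive multiple of $w_N$ or of $1/w_N$, and
\[
\|f\|_p=\|f/w\|_{L^p(D)}.
\]
Let $\cC f(z)=\frac1\pi\int_Df(t)(z-t)^{-1}dA(t)$, and let $\bar\cC$ have the conjugate kernel. Thus $\pb\cC f=\pa\bar\cC f=f$. Both operators are bounded from $L^1(D)$ to $L^{3/2}(D)$, and from $L^p(D)$ to $W^{1,p}(D)$ for $1<p<\infty$. Define
\[
\cQ f=\bar w\,\bar\cC\Big[\frac w{\bar w}\,\cC(f/w)\Big].
\]
Then $\pa\cQ f=w\,\cC(f/w)$, so $\pa\pb\cQ f=f$ in $D'$.

\begin{lem}\label{l2}
If $\|f\|_{3/2}<\infty$, there is a solution of $\cL v=f$ in $D'$ with $\|v\|_\infty\lesssim\|f\|_{3/2}$.
\end{lem}

\begin{proof}
The unimodular function $w/\bar w$ has phase $\pm2\big(Nh^*+\alpha_N\arg(z-z_0)\big)$. Integration by parts away from the sources and the finitely many critical points of $h$ shows that it tends to zero weakly-$*$ in $L^\infty(D)$.

By the compact Sobolev embeddings, $\cC$ maps the unit ball of $L^{3/2}$ into a compact subset of $L^3$, and $\bar\cC$ is compact from $L^3$ to $L^\infty$. Hence $\bar\cC[(w/\bar w)f_1]\to0$ in $L^\infty$ for each $f_1\in L^3$, and the convergence is uniform on that compact subset. This gives $\|\cQ f\|_\infty\le o(1)\|f\|_{3/2}$. So $I+\cQ$ is invertible by a Neumann series for large $N$, and we take $v=\cQ(I+\cQ)^{-1}f$.
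\end{proof}

We also use the following identities, valid whenever $\cL u=0$:
\begin{equation}\label{split}
\cL(\theta u)=\pa(u\,\pb\theta)+\pa\theta\,\pb u=\pb(u\,\pa\theta)+\pb\theta\,\pa u .
\end{equation}

\subsubsection*{The upper bound}

Take $w=w_N$ and $\delta=N^{-1/d}e^{-\gamma N}$, so that $\|\nabla\theta\|_1\lesssim\delta$ by \eqref{cut}. Put
\[
v_1=w\,\cC(u_i\,\pb\theta/w),\qquad v_2=\cQ(\pa\theta\,\pb u_i).
\]
By \eqref{split}, $\pa\pb(v_1+v_2)=\cL(\theta u_i)$ in $D'$. The mapping properties of $\cC$ and $\bar\cC$ give $\|v_j\|_{3/2}\lesssim\delta$. Moreover $|v_j|\lesssim\delta|w|$ in the collar and near the sources, because these sets lie at a fixed distance from the support of $\nabla\theta$. (For $v_2$, note that the inner Cauchy transform is $O(\delta)$ in $L^1(D)$, and is $O(\delta)$ pointwise at a fixed distance from that support.)

Lemma \ref{l2} provides $v_3$ with $\cL v_3=v_1+v_2$ and $\|v_3\|_\infty\lesssim\delta$. Then $v=v_1+v_2-v_3$ satisfies
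\[
\cL v=\cL(\theta u_i)\ \text{ in }D',\qquad |v|\lesssim\delta\ \text{ in the collar},\qquad v=O(|z-z_m|^{-N})\ \text{ at }z_m .
\]
Fix $\rho\in C_c^\infty(D)$ equal to $1$ on $\{h\ge-\sigma\}$. Away from the sources, $\cL(\rho v-\theta u_i)$ equals $f=\cL(\rho v)-\rho\cL v$, which is supported in a fixed compact subset of the open collar. There $\cL v=0$, so interior estimates give $|f|\lesssim\delta$. The outgoing solution of $\cL v_4=f$ in the plane therefore satisfies $|v_4|\lesssim\delta$.

Set $u_d=\rho v-\theta u_i-v_4$. It is outgoing, it solves $\cL u_d=0$ away from the sources, and it is $O(|z-z_m|^{-N})$ at $z_m$. Its expansion in cylindrical waves about $z_m$ thus contains no $V_l$ with $|l|>N$. Subtracting the terms in $V_l$ at all the sources leaves an entire outgoing solution, which is zero. So $u_d$ has the form \eqref{fields}. On $C\cup X$ we have $u_d+\chi u_i=\rho v-v_4=O(\delta)$. Hence $E_N\lesssim\delta$.

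\subsubsection*{The lower bound}

We construct a solution $\psi$ that vanishes to high order at the sources, and use it as a test function in Green's identity.

Fix the pass $s$ and put $\varepsilon=N^{-1/d_s}$. Choose a partial derivative $\mathcal D$ of order $\nu$ such that $u=\mathcal Du_i$ has $u(s)\ne0$. Take
\[
w=e^{\gamma N}/w_{N+\nu+2}.
\]
Away from the sources, $|w|\asymp e^{-N(h-\gamma)}$.

Choose one valley at $s$ in $W_C$ and one in $W_X$. Let $\Theta_s(\arg\zeta)$ be smooth and real. It is to rise from $0$ to $1$ strictly inside the first valley, fall back to $0$ strictly inside the second, and be locally constant elsewhere. Put $\Theta=\Theta_s(\arg\zeta)\,\kappa(|\zeta|/\varepsilon)$. Let $\eta$ be a fixed real cut-off, equal to $1$ near $s$ and supported in the disc of Lemma \ref{l1}. Define
\[
\varphi=\eta\,\pb\Theta,\qquad v=w\,\cC(\varphi/w),\qquad\text{so that }\pb v=\varphi .
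\]
On the support of $\varphi$, either $|\zeta|\le2\varepsilon$ or $g-\gamma\le-c|\zeta|^{d_s}$. Hence $|\varphi/w|\lesssim\varepsilon^{-1}e^{-cN|\zeta|^{d_s}}$, which gives $\|\varphi\|_1\lesssim\varepsilon$ and $\|\varphi\|_\infty\lesssim\varepsilon^{-1}$. Splitting the Cauchy integral at distance $\varepsilon$ from $z$ gives the first of the bounds
\[
\|v\|_\infty\lesssim1,\qquad\|v\|_{3/2}\lesssim\varepsilon,\qquad|v|\lesssim\varepsilon|w|\ \text{ in the collar};
\]
the other two follow from the bound on $\|\varphi\|_1$.

Next, the second derivatives of $\Theta$ cancel in
\[
\pa\pb(v-\bar v)=\pa\varphi-\pb\bar\varphi=\pa\eta\,\pb\Theta-\pb\eta\,\pa\Theta .
\]
The right side is supported in $\{g\le\gamma-c\}$, so its weighted norm is exponentially small. Thus $\|\cL(v-\bar v)\|_{3/2}\lesssim\varepsilon$. By Lemma \ref{l2} there is a function $\psi$ with
\begin{equation}\label{psi}
\cL\psi=0\ \text{ in }D',\qquad\|\psi-(v-\bar v)\|_\infty\lesssim\varepsilon .
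\end{equation}
In particular $\psi=O(|z-z_m|^{N+\nu+2})$ at each source, and $|\psi|\lesssim\varepsilon|w|$ in the collar.

We evaluate $I_N=\int\psi\,\cL(\theta u)\,dA$ in two ways. By \eqref{cut} and \eqref{psi}, replacing $\psi$ by $v-\bar v$ changes $I_N$ by $O(\varepsilon)$. Use the second form of \eqref{split} against $v$ and the first against $\bar v$. The terms $\pb\theta\,\pa u$ and $\pa\theta\,\pb u$ contribute $O(N^{-1/d})$, by \eqref{cut}. Integrating the others by parts gives
\[
I_N=\int\eta u\,(\pa\Theta\,\pb\theta-\pb\Theta\,\pa\theta)\,dA+o(1)
=\frac1{2i}\int\eta u\;d\theta\wedge d\Theta+o(1).
\]
For $|\zeta|\ge2\varepsilon$ both $\theta$ and $\Theta$ depend only on $\arg\zeta$. So $d\theta\wedge d\Theta$ is supported in $|\zeta|\le2\varepsilon$, and by scaling its total variation is bounded. By Stokes' theorem its integral is $\oint\theta_s\,d\Theta_s$. This equals $1$, since $\theta_s=1$ where $\Theta_s$ rises and $\theta_s=0$ where it falls. Therefore
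\begin{equation}\label{I}
I_N\to u(s)/(2i)\ne0 .
\end{equation}

Now let $u_d$ be \emph{any} field of the form \eqref{fields}, and put $u_e=\mathcal Du_d+\theta u$. Then $\cL u_e=\cL(\theta u)$ away from the sources. Let $\rho_N=\kappa(Nh+3)$ near the collar and $\rho_N=1$ in $\Omega$. Its gradient is supported in the layer $\Lambda=\{-2/N\le h\le-1/N\}$. Green's identity gives
\[
I_N=\int\rho_N\psi\,\cL u_e\,dA=\int_\Lambda u_e\,\cL(\rho_N\psi)\,dA .
\]
The sources contribute nothing, because $u_e=O(|z-z_m|^{-N-\nu})$ and $\psi=O(|z-z_m|^{N+\nu+2})$, with the corresponding gradient bounds.

The layer $\Lambda$ has area $O(1/N)$, and lies in $C\cup X$ at distance at least $c/N$ from $\Omega$. There $u_e=\mathcal D(u_d+\chi u_i)$. Also $|w|\asymp e^{\gamma N}$ within distance $c/N$ of $\Lambda$. Interior estimates on discs of radius $c/N$ give
\[
|u_e|\lesssim N^\nu\cE(u_d),\qquad|\cL(\rho_N\psi)|\lesssim N^2\varepsilon\,e^{\gamma N}\qquad\text{on }\Lambda .
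\]
Hence $|I_N|\lesssim N^{\nu+1}\varepsilon\,e^{\gamma N}\cE(u_d)$, with a constant independent of $u_d$. Together with \eqref{I} this is the lower bound in \eqref{two}.

Since $u_i$ is real analytic and not identically zero, $\nu$ is finite, and the limit of $E_N^{1/N}$ follows. Taking $\nu=0$ and $d_s=d=2$ gives \eqref{exact}. This proves Theorem \ref{t2}.\qed

\subsection{Theorem 3: The best source positions}

We project the sources onto the middle circle, much as P\'olya projected the zeros of a polynomial onto a line. Write $\Phi(z)=e^{y+it}$ and $\Phi(z_m)=e^{y_m+i\phi_m}$. Then $|y|<\pi/(2a)$, where $a=\pi/\log(1/\lambda)$. Summing the Green's function of this strip over the periods gives
\begin{equation}\label{strip}
G(z,z_m)=\frac12\sum_{j\in\mathbb Z}\log
\frac{\cosh a(t-\phi_m+2\pi j)+\cos a(y+y_m)}{\cosh a(t-\phi_m+2\pi j)-\cos a(y-y_m)}
\ \le\ f(t-\phi_m),
\end{equation}
where
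\[
f(t)=\sum_{j\in\mathbb Z}\log\coth\tfrac a2|t+2\pi j| .
\]
When the right side of \eqref{strip} is finite, equality holds exactly when $y=y_m=0$. The function $f$ is strictly convex on $(0,2\pi)$ and symmetric about $\pi$, so it decreases on $(0,\pi]$.

The theorem of Hardin, Kendall and Saff \cite[Theorem 1]{HKS} applies to any even $2\pi$-periodic $f\ge0$ that is non-increasing and strictly convex on $(0,\pi]$, with $f(0)=f(0^+)\le\infty$. It states that $\min_t\sum_mf(t-\phi_m)$, as a function of $M$ not necessarily distinct angles, is maximal precisely when the angles are equally spaced. For equal spacing, convexity and symmetry put the minima at the midpoints. The maximal value is therefore
\[
\gamma_M=2\sum_{j\ge0}\log\coth\frac{\pi a(2j+1)}{2M}.
\]

Each curve $t=\text{const}$ is a path from $C$ to $X$. Taking the minimizing $t$, we get
\[
\gamma\le\min_t\sum_mf(t-\phi_m)\le\gamma_M .
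\]
The second inequality is strict unless the angles are equally spaced. If some $y_m\ne0$, then \eqref{strip} is strict along the whole path, and $g$ vanishes at its ends. So the first inequality is then strict.

Conversely, suppose the $\Phi(z_m)$ are equally spaced on the unit circle. Every path from $C$ to $X$ crosses the curve $y=0$, on which $g\ge\gamma_M$. Hence $\gamma=\gamma_M$. This curve separates $W_C$ from $W_X$, so the passes lie at the midpoints. There $\pa_t^2g>0$, so they are simple.

Finally, put $p=e^{-\pi a/M}$. Jacobi's product formulas and imaginary transformation give
\[
e^{-\gamma_M}=\prod_{j\ge0}\Big(\frac{1-p^{2j+1}}{1+p^{2j+1}}\Big)^2
=\frac{\vartheta_4(p)}{\vartheta_3(p)}=\frac{\vartheta_2(q)}{\vartheta_3(q)},\qquad q=e^{-\pi M/a}=\lambda^M .
\]
This proves Theorem \ref{t3}.\qed

\section{An example}\label{s4}

Let $C$ and $R$ be concentric discs of radii $r_1<r_2$, so that $\lambda=r_1/r_2$. By Theorem \ref{t3} the best sources are equally spaced on the circle of radius $\sqrt{r_1r_2}$. For a plane wave, Theorem \ref{t2} then gives
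\[
E_N\asymp N^{-1/2}\Big(\frac{\vartheta_2(\lambda^M)}{\vartheta_3(\lambda^M)}\Big)^N,
\qquad\frac{\vartheta_2(\lambda^M)}{\vartheta_3(\lambda^M)}\sim2\lambda^{M/4}\quad(M\to\infty).
\]

For comparison, the symmetric cloak of \cite{NAP} has $M\ge3$ sources on a circle of radius $b$, with discs of radius $b\sin(\pi/M)$ about them. The ratio in the geometric error bound of \cite{CDGG} is then $b\sin(\pi/M)/\min(b-r_1,r_2-b)$. Its least value over $b$ is $\frac{1+\lambda}{1-\lambda}\sin\frac\pi M$. This decreases like $1/M$, whereas the optimal ratio decreases exponentially in $M$. For $r_2=10r_1$ the values are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$M$&1&2&3&4&8\\\hline
ratio for the amplitudes of \cite{NAP}&--&--&$>1$&0.864&0.468\\
ratio for the amplitudes \eqref{amp}&0.946&0.620&0.355&0.200&0.020
\end{tabular}
\end{center}

\section{Discussion}\label{s5}

\subsection{One or two sources}

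Unlike the amplitudes of \cite{NAP}, those in \eqref{amp} change with $N$. This is how they avoid the obstruction observed in \cite{GMO11}. Suppose that one or two multipole series with fixed amplitudes converge outside closed discs contained in $\Omega$. Their sum solves the Helmholtz equation in a connected set containing $C$ and $X$. If it vanishes in $X$, it vanishes in $C$ as well, so it cannot cancel a nonzero incident field. Theorem \ref{t1} shows that exact cloaking is nevertheless the limit of a sequence of finite multipole fields.

\subsection{Limitations}

The exponential rate is determined in every configuration. The power of $N$ is only bracketed by \eqref{two} when some pass is not simple, or when $u_i$ vanishes at every pass. The closed-form amplitudes are shown to be optimal up to a factor $e^{o(N)}$; the order \eqref{exact} is attained by the less explicit construction in the proof of Theorem \ref{t2}. All estimates concern $N\to\infty$ at fixed frequency, and their constants depend on $k$. The problem of large fields close to the sources is not addressed.

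\section{Conclusions}\label{s6}

Closed-form active exterior cloaking in two dimensions requires neither three sources nor that the sources surround the object. The amplitudes \eqref{amp} work for any number of sources in any positions. Their convergence factor $e^{-\gamma}$ is the best possible for every nonzero incident wave, and it depends only on the conformal geometry. It is smallest when the sources are equally spaced on the conformal middle circle of the region between the cloak and the exterior, and it then equals $\vartheta_2(\lambda^M)/\vartheta_3(\lambda^M)$.

\end{document}
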